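\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{claim*}{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\sph}{\sigma_{\mathrm{Ph}}}
\newcommand{\ch}{{}^{\frown}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Operator ranges between prescribed Fr\'echet spaces]{The Borel complexity of operator ranges between prescribed non-Archimedean Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

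\begin{abstract}
For every pair $X,Y$ of infinite-dimensional separable Fr\'echet spaces over a Polish non-Archimedean non-trivially valued field $K$, we determine the complexity classes of the ranges of operators $X\to Y$. All the classes $\bPi^0_{1+\alpha+2}$ occur, unless $X\cong K^{\N}$. For a limit ordinal $\lambda$, the class $\bPi^0_\lambda$ occurs exactly when $X$ is none of $K^{\N}$, $c_0$, $c_0\times K^{\N}$, and either some operator $X\to Y$ is unbounded or $\lambda$ is at least an ordinal index $\theta(X)$. The values of this index are the ordinals $\omega^\xi$ for $\xi\leq\omega_1$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

The range of an operator, i.e., of a continuous linear map, between separable Fr\'echet spaces is a Borel set. Over the real or complex numbers, Saint-Raymond \cite{SR} related its complexity to the weak$^*$ derived sets of the range of the adjoint, and showed that it can be arbitrarily high. The classes that occur were investigated by Banakh, Dobrowolski, and Plichko \cite{BDP} and classified by Lupini \cite{L1}. For \emph{Banach} spaces, these works also contain realizations with a prescribed domain or target. A related theorem of Ostrovskii describes the possible lengths of chains of derived sets in the dual of any given separable Banach space; see \cite[Theorem 2.3 and Corollary 3.4]{O1}.

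Let now $K$ be a Polish non-Archimedean non-trivially valued field. Lupini \cite[Theorem 1.1]{L2} has shown that, as $X$ and $Y$ vary among all separable Fr\'echet spaces over $K$, the complexity classes of non-closed ranges of operators $X\to Y$ are
\begin{equation}\label{eq:list}
\bPi^0_{1+\alpha+2}\quad(\alpha<\omega_1)\qquad\text{and}\qquad \bPi^0_\lambda\quad(\lambda<\omega_1\text{ a limit ordinal}),
\end{equation}
and that Banach spaces give exactly the first family. (For us, limit ordinals are nonzero.) The limit classes are obtained there from products of Banach spaces.

Here we solve the classification problem for \emph{each individual pair} $(X,Y)$. The answer involves an ordinal invariant of the domain. For a subspace $L$ of the dual $X^*$, let $L^{(1)}$ be the space of pointwise limits of sequences in $L$. Iterating, and taking unions at limit stages, one obtains the \emph{derived sets} $L^{(\alpha)}$, where $L^{(0)}=L$. For a continuous seminorm $p$ on $X$, let $X^*_p$ be the space of $p$-continuous functionals. We set
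\[
\theta(X):=\min\{\alpha<\omega_1:\text{for some $p$, the space $(X_p^*)^{(\alpha)}$ is contained in no }X^*_q\},
\]
where $p,q$ range over the continuous seminorms, and $\theta(X):=\omega_1$ if there is no such $\alpha$. An operator is \emph{bounded} if it maps some zero neighborhood to a bounded set. We call $X$ \emph{exceptional} if it is isomorphic to $K^{\N}$, $c_0$, or $c_0\times K^{\N}$.

\begin{theorem}\label{Theorem:main}
Let $X$ and $Y$ be infinite-dimensional separable Fr\'echet spaces over $K$.
\begin{enumerate}
\item If $X\cong K^{\N}$, then every operator $X\to Y$ has closed range. Otherwise, for every $\alpha<\omega_1$ there is a bounded operator $X\to Y$ with dense range of complexity class $\bPi^0_{1+\alpha+2}$.
\item Let $\lambda$ be a countable limit ordinal. There is an operator $X\to Y$ with range of complexity class $\bPi^0_\lambda$ if and only if $X$ is not exceptional and at least one of the following holds:
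\begin{itemize}
\item $\theta(X)\leq\lambda$;
\item there is an unbounded operator $X\to Y$.
\end{itemize}
\end{enumerate}
\end{theorem}

Since every non-closed range has one of the classes \eqref{eq:list}, this is a complete answer. The realizations in \cite{L2} correspond to the cases $X=Y=c_0$ and $X=Y=c_0^{\N}$. The next statement shows that products are not needed for the limit classes, and that a pair of spaces can realize some limit classes while omitting others.

\begin{corollary}\label{Corollary:main}
Let $X$ and $Y$ be infinite-dimensional separable Fr\'echet spaces over $K$.
\begin{enumerate}
\item The operators $X\to X$ realize all the classes \eqref{eq:list} if and only if $X$ is not exceptional.
\item If $X$ is Montel (for instance, nuclear) and $X\not\cong K^{\N}$, then all the classes \eqref{eq:list} are realized by bounded operators $X\to Y$ with dense range.
\item There is $1\leq\xi\leq\omega_1$ such that, for countable limit $\lambda$, the class $\bPi^0_\lambda$ is realized by an operator $X\to Y$ if and only if $\lambda\geq\omega^\xi$. Every such $\xi$ arises for $Y=c_0$ and a suitable $X$.
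\end{enumerate}
\end{corollary}

For example, there is a space $X$ whose images in $c_0$ realize $\bPi^0_{\omega^2}$, but none of $\bPi^0_{\omega},\bPi^0_{\omega\cdot2},\bPi^0_{\omega\cdot 3},\dots$.

Theorem \ref{Theorem:main}(1) is a non-Archimedean counterpart, for all Fr\'echet spaces, of the Banach space results mentioned above. We know of no counterpart of Theorem \ref{Theorem:main}(2) over $\mathbb R$ or $\mathbb C$. The condition $\theta(X)>1$ is the analogue of the condition that defines \emph{prequojections}. This class originates in the work of Bellenot and Dubinsky \cite{BD} on nuclear K\"othe quotients, a problem studied over $K$ by \'Sliwa \cite{Sl}. Its connection with derived sets is classical; see \cite{BDH,M,O2}. The use of well-founded trees to produce long chains of derived sets goes back to Ostrovskii and to Humphreys and Simpson; see \cite[\S2]{O1}. We combine it with a gliding hump argument in the spirit of Johnson and Rosenthal \cite{JR}. The main difficulty is to make the chain stop \emph{exactly} at a given limit ordinal, in a space on which no structure is assumed.

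Section \ref{Section:complexity} collects the results on Polish subgroups that we quote. In Section \ref{Section:Frechet} we translate the problem into one about derived sets, study the index $\theta$, and prove the restrictions. Section \ref{Section:bushes} builds trees of functionals on an arbitrary Fr\'echet space. In Section \ref{Section:realization} we turn them into operators and finish the proofs.

\section{Complexity classes}\label{Section:complexity}

We follow \cite{Ke} for descriptive set theory, and write $\omega=\{0,1,\dots\}$ and $\N=\{1,2,\dots\}$. A subset of a Polish space has \emph{complexity class} $\bPi^0_\alpha$ if it is $\bPi^0_\alpha$ and not $\boldsymbol\Sigma^0_\alpha$. It is $D(\bPi^0_2)$ if it is the intersection of an $F_\sigma$ set and a $G_\delta$ set.

Let $G$ be an abelian Polish group. Let $N$ be a \emph{Polish subgroup} of $G$, that is, a subgroup with a Polish group topology, necessarily unique, for which the inclusion is continuous. The \emph{Solecki subgroups} $G_\alpha$ associated with $N$ are defined as follows, where $U$ ranges over the zero neighborhoods of $N$:
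\begin{itemize}
\item $G_0$ is the closure of $N$ in $G$;
\item $G_{\alpha+1}=\bigcap_U(N+\overline U^{G_\alpha})$, with the sets $\overline U^{G_\alpha}\cap G_{\alpha+1}$ as a basis of zero neighborhoods;
\item $G_\lambda=\bigcap_{\alpha<\lambda}G_\alpha$ for $\lambda$ limit, with the projective limit topology.
\end{itemize}
Each $G_\alpha$ is a Polish group in which $N$ is dense, and $G_\alpha=N$ for some countable $\alpha$; see \cite[Section 2]{So} and \cite{FS,L1}. The least such $\alpha$ is the \emph{Solecki rank} of $N$. It is zero exactly when $N$ is closed. The following is part of \cite[Theorem 1.1]{L1}, which refines \cite[Theorem 3.1]{FS}.

\begin{theorem}\label{Theorem:quoted}
Let $N$ be a non-closed Polish subgroup of $G$.
\begin{enumerate}
\item If its Solecki rank is a limit ordinal $\lambda$, then $N$ has complexity class $\bPi^0_\lambda$ in $G$.
\item If its Solecki rank is $\alpha+1$ and $N$ is not $D(\bPi^0_2)$ in $G_\alpha$, then $N$ has complexity class $\bPi^0_{1+\alpha+2}$ in $G$.
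\end{enumerate}
\end{theorem}

\section{Non-Archimedean Fr\'echet spaces and their duals}\label{Section:Frechet}

\subsection{Preliminaries}

The field $K$ is complete and separable with respect to a nontrivial non-Archimedean absolute value. We fix $\pi\in K$ with $0<|\pi|<1$, and let $\OK$ be the closed unit ball of $K$. Seminorms are non-Archimedean, and \emph{all Banach and Fr\'echet spaces are separable}, with the exception of dual spaces and $\ell^\infty$. An \emph{open lattice} is an open $\OK$-submodule. Besides the open mapping and Banach--Steinhaus theorems, we use the following standard facts; see \cite[Chapter 3]{vR} and \cite[Chapters 2 and 4]{PS}.
\begin{itemize}
\item[(F1)] For $0<t<1$, a finite-dimensional normed space has a basis $(e_i)$ such that $\|\sum a_ie_i\|\geq t\max\|a_ie_i\|$ for all scalars $a_i$. An infinite-dimensional Banach space is isomorphic to $c_0$, and its closed subspaces are complemented.
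\item[(F2)] (Hahn--Banach) Let $(Z,p)$ be a separable seminormed space and $c>1$. A functional $f$ on a subspace with $|f|\leq p$ has an extension to $Z$ with $|f|\leq cp$.
\end{itemize}
We also record two consequences.
\begin{itemize}
\item[(F3)] If $C$ is a closed $\OK$-submodule of a separable locally convex space and $x\notin C$, then there is a continuous functional $f$ with $|f|\leq1$ on $C$ and $f(x)=\pi$.
\item[(F4)] Every $\OK$-submodule of a finite-dimensional space is closed.
\end{itemize}
For (F3), apply (F2) with $c=|\pi|^{-1}$ to $|\pi|$ times the gauge of an open lattice that contains $C$ but not $x$. For (F4), note that the submodule contains a basis of its linear span, and is therefore an open subgroup of that span.

For a Fr\'echet space $X$ we denote by $0=p_0\leq p_1\leq p_2\leq\cdots$ a sequence of seminorms defining its topology. We put $E_k:=X^*_{p_k}$, so that $E_0=0$ and $X^*=\bigcup_kE_k$. The space $E_k$ is complete for the norm $\|f\|_k:=\min\{c:|f|\leq cp_k\}$. We let $X_k$ be the Hausdorff completion of $(X,p_k)$. Unless otherwise stated, convergence and closure in $X^*$ refer to the topology of pointwise convergence. By the Banach--Steinhaus theorem, a convergent sequence in $X^*$ is equicontinuous, i.e., bounded in some $E_k$.

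\begin{lemma}\label{Lemma:Mackey}
Let $(Z,q)$ be a separable seminormed space, and let $\tau$ be a topology on $Z$ defined by countably many seminorms. If every $q$-continuous functional is $\tau$-continuous, then $q$ is $\tau$-continuous.
\end{lemma}

\begin{proof}
Otherwise there is a $\tau$-null sequence $(z_n)$ with $q(z_n)\to\infty$. By (F2), the evaluations at $z_n$ have unbounded norms on the complete space $Z^*_q$. Hence $(f(z_n))$ is unbounded for some $f\in Z_q^*$, and this $f$ is not $\tau$-continuous.
\end{proof}

By this lemma and (F2), an operator $T:X\to Y$ is bounded if and only if $T^*(Y^*)\subseteq E_k$ for some $k$.

\begin{lemma}\label{Lemma:exceptional}
Let $X$ be an infinite-dimensional Fr\'echet space. If $X\not\cong K^{\N}$, then some $E_m$ is infinite-dimensional. If $X$ is not exceptional, then for every $k$ there is $m>k$ such that $E_m/E_k$ is infinite-dimensional.
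\end{lemma}

\begin{proof}
Suppose that $k\geq0$ and that $E_m/E_k$ is finite-dimensional for all $m>k$. Then $X^*$ has a countable basis $(f_j)_{j\in J}$ modulo $E_k$. The operator $X\to X_k\times K^J$, $x\mapsto(x,(f_j(x))_j)$, has bijective adjoint. It is thus a topological embedding by Lemma \ref{Lemma:Mackey}, and it has dense range by (F3). So it is an isomorphism. By (F1), $X$ is exceptional, and $X\cong K^\N$ if $k=0$.
\end{proof}

\subsection{Derived sets}

The \emph{order} $\ord(L)$ of a subspace $L\subseteq X^*$ is the least $\alpha$ with $L^{(\alpha+1)}=L^{(\alpha)}$. Let $\tau$ be a locally convex topology on $X$, not necessarily Hausdorff, that is coarser than the Fr\'echet topology. We define an increasing chain of such topologies. Put $\tau_0=\tau$. A basis of zero neighborhoods for $\tau_{\alpha+1}$ consists of the $\tau_\alpha$-closures of the open lattices of $X$. At limit stages take the supremum of the preceding topologies. The next lemma, and the first assertion of Proposition \ref{Proposition:dictionary}, adapt the duality of Saint-Raymond \cite{SR} to the field $K$.

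\begin{lemma}\label{Lemma:duality}
Let $L$ be the dual of $(X,\tau)$.
\begin{enumerate}
\item If $U$ is an open lattice in $X$ and $f\in X^*$ is bounded on $\overline U^\tau$, then $f$ is the limit of a sequence in $L$ that is uniformly bounded on $U$.
\item For every $\alpha<\omega_1$, the dual of $(X,\tau_\alpha)$ is $L^{(\alpha)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We can assume that $|f|\leq1$ on $\overline U^\tau$. Let $A=\{a\in L:|a|\leq1\text{ on }U\}$, and let $D\subseteq X$ be a finite-dimensional subspace. We claim that $\pi^4f|_D\in A|_D$. If not, (F3) and (F4) applied in $D^*$ give $x\in D$ with $f(x)=\pi^{-3}$ and $|a(x)|\leq1$ for all $a\in A$. Then $\pi^2x\notin\overline U^\tau$. By (F3) there is $a\in A$ with $a(\pi^2x)=\pi$, contradicting $|a(x)|\leq 1$.

Now choose $f_j\in\pi^{-4}A$ that agrees with $f$ on the first $j$ terms of a dense sequence in $X$. By equicontinuity, $f_j\to f$.

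(2) The limit step is clear, so it suffices to treat $\alpha=1$. By (1), every $\tau_1$-continuous functional is in $L^{(1)}$. Conversely, let $f_j\to f$ with $f_j\in L$. There is an open lattice $U$ with $|f_j|\leq1$ on $U$ for all $j$. The same bound holds on $\overline U^\tau$, and it passes to $f$.
\end{proof}

\subsection{Operator ranges}

The range of an operator $T:X\to Y$, with the topology of $X/\Ker T$, is a Polish subgroup of $Y$. We denote its Solecki rank by $\ell(T)$. The second assertion below is due to Lupini \cite[Section 3]{L2}; we include a short form of his rigidity argument. It shows that $\ell(T)$ is the \emph{phantom length} of $Y/T(X)$ in the sense of \cite{L2}.

\begin{proposition}\label{Proposition:dictionary}
Let $T:X\to Y$ be an operator between Fr\'echet spaces, and let $L=T^*(Y^*)$.
\begin{enumerate}
\item We have $\ell(T)=\ord(L)$, and $L^{(\ell(T))}$ is the annihilator of $\Ker T$.
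\item The range of $T$ has complexity class $\bPi^0_{1+\alpha+2}$ if $\ell(T)=\alpha+1$, and $\bPi^0_\lambda$ if $\ell(T)$ is a limit ordinal $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=T(X)$, with Solecki subgroups $Y_\alpha$.

(1) Let $\tau$ be the pullback under $T$ of the topology of $Y$. Its dual is $L$ by (F2). Comparing the two recursive definitions, we see that $\tau_\alpha$ is the pullback of the topology of $Y_\alpha$. If $Y_\alpha=N$, then $\tau_\alpha=\tau_{\alpha+1}$ is the pullback of the topology of $X/\Ker T$, whose dual is the annihilator of $\Ker T$. Conversely, if $\tau_\alpha=\tau_{\alpha+1}$, then the chain is constant from $\alpha$ on. Hence $Y_\alpha$ induces on its dense subgroup $N$ the Polish topology of $N$, and $Y_\alpha=N$. Finally, by Lemmas \ref{Lemma:Mackey} and \ref{Lemma:duality}, $\tau_\alpha=\tau_{\alpha+1}$ if and only if $L^{(\alpha)}=L^{(\alpha+1)}$.

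(2) By Theorem \ref{Theorem:quoted}, it is enough to show that $N=Y_\alpha$ whenever $N=F\cap G$, where $F$ is $F_\sigma$ and $G$ is $G_\delta$ in $Y_\alpha$. By the Baire theorem in $N$, there are $x\in N$ and an open lattice $U$ of $N$ such that $x+C\subseteq F$, where $C=\overline U^{Y_\alpha}$. Then $N\cap C=(G-x)\cap C$ is a dense $G_\delta$ subgroup of $C$, whence $C\subseteq N$. The topology $\sigma$ that $Y_\alpha$ induces on $N$ is locally convex by the proof of (1), so $C$ is an open lattice of $N$.

The topologies that $C$ inherits from $N$ and from $Y_\alpha$ are comparable Polish group topologies, hence equal. So there is a $\sigma$-open lattice $W\subseteq N$ with $W\cap C\subseteq\pi C$. If $y\in W\setminus C$ and $j\geq1$ is least with $\pi^jy\in C$, then $\pi^jy\in\pi C$, contradicting minimality. Thus $W\subseteq C$, and $C$ is $\sigma$-open. It follows that $\sigma$ is the Polish topology of $N$, and $N=Y_\alpha$.
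\end{proof}

Define the \emph{phantom spectrum of the pair} $(X,Y)$ by
\[
\sph(X,Y):=\{\ell(T): T\text{ is an operator }X\to Y\}.
\]
For $\theta\leq\omega_1$, let $S_\theta$ be the set of countable ordinals that are zero, successors, or at least $\theta$. Apart from the assertions about boundedness and density, Theorem \ref{Theorem:main} now reads as follows.

\begin{theorem}\label{Theorem:spectra}
For infinite-dimensional Fr\'echet spaces $X$ and $Y$,
\[
\sph(X,Y)=\begin{cases}
\{0\}&\text{if }X\cong K^{\N};\\
S_{\omega_1}&\text{if }X\cong c_0\text{ or }X\cong c_0\times K^{\N};\\
S_{\theta(X)}&\text{if $X$ is not exceptional and every operator $X\to Y$ is bounded};\\
\omega_1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\subsection{The index}

When $\theta(X)>1$, equicontinuity within each $E_m$ can be tested on a single bounded set.

\begin{lemma}\label{Lemma:bounded-set}
Suppose that $\theta(X)>1$. For every $m$ there are $m'\geq m$ and a bounded set $A\subseteq X$ such that
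\[
\|f\|_{m'}\leq|\pi|^{-1}\sup\nolimits_{x\in A}|f(x)|\qquad(f\in E_m).
\]
In particular, every convergent sequence with terms in $E_m$ is bounded in $E_{m'}$.
\end{lemma}

\begin{proof}
Choose a subsequence $r_0=p_m$, $r_1=p_{m'}$, $r_2,\dots$ of $(p_k)$ with $(X^*_{r_k})^{(1)}\subseteq X^*_{r_{k+1}}$. By Lemmas \ref{Lemma:Mackey} and \ref{Lemma:duality}, the $r_k$-closure of any open lattice is an $r_{k+1}$-neighborhood of zero. We can therefore choose real numbers $1=a_0\leq a_1\leq\cdots$ such that $\{r_{k+1}\leq a_k\}$ lies in the $r_k$-closure of $\{r_{k+2}\leq a_{k+1}\}$. Put $A=\{x:r_k(x)\leq a_k\text{ for all }k\}$.

Let $r_1(x_0)\leq1$ and $0<\varepsilon\leq1$. Choose recursively $x_{k+1}$ with $r_{k+2}(x_{k+1})\leq a_{k+1}$ and $r_k(x_{k+1}-x_k)\leq2^{-k}\varepsilon$. Then $(x_k)$ converges to some $x$ with $r_k(x-x_k)\leq\varepsilon$ for all $k$. Thus $x\in A$ and $r_0(x-x_0)\leq\varepsilon$. This shows that $\{p_{m'}\leq1\}$ lies in the $p_m$-closure of $A$, which gives the inequality. The last assertion holds because equicontinuous sets are uniformly bounded on $A$.
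\end{proof}

A Fr\'echet space is \emph{Montel} if, for every bounded set $A$ and open lattice $U$, there is a finitely generated $\OK$-submodule $C$ with $A\subseteq U+C$.

\begin{proposition}\label{Proposition:index}
Let $X$ be an infinite-dimensional Fr\'echet space.
\begin{enumerate}
\item $\theta(X)=\omega^\xi$ for some $\xi\leq\omega_1$.
\item $\theta(X)=\omega_1$ if and only if $X$ is exceptional or $X\cong c_0^{\N}$.
\item If $X$ is Montel and $X\not\cong K^{\N}$, then $\theta(X)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $\theta(X)\geq1$. If $\alpha,\beta<\theta(X)$, then for each $k$ there are $m,l$ with $E_k^{(\alpha+\beta)}\subseteq E_m^{(\beta)}\subseteq E_l$. So the ordinals below $\theta(X)$ are closed under addition.

(2) By (F1), the spaces listed are the infinite-dimensional countable products of Banach spaces. For such a product, the $E_k$ can be chosen closed, so $\theta(X)=\omega_1$. Conversely, let $\theta(X)=\omega_1$. By Proposition \ref{Proposition:dictionary}(1) applied to $X\to X_k$, the annihilator of $\Ker p_k$ lies in some $E_m$. By Lemma \ref{Lemma:Mackey}, the quotient $X/\Ker p_k$ is a Banach space. Now $X$ is the projective limit of these quotients, and the bonding maps are surjective, hence split by (F1).

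(3) By Lemma \ref{Lemma:exceptional}, some $E_m$ is infinite-dimensional. Suppose that $\theta(X)>1$, and take $m'$ and $A$ as in Lemma \ref{Lemma:bounded-set}. Choose $f_j\in E_m$ with $|\pi|<\|f_j\|_{m'}\leq1$ that vanishes on the first $j$ terms of a dense sequence. Then $(f_j)$ is equicontinuous and tends to zero. As $X$ is Montel, it does so uniformly on $A$, contradicting the choice of $A$.
\end{proof}

\subsection{Restrictions}

The Baire category argument below is the one by which Godun excluded limit orders for Banach spaces; see \cite[Remark 2.4]{O1}.

\begin{proposition}\label{Proposition:restrictions}
Let $T:X\to Y$ be an operator. If $X\cong K^\N$, then $\ell(T)=0$. If $\ell(T)$ is a limit ordinal $\lambda$, then $X$ is not exceptional; if moreover $T$ is bounded, then $\theta(X)\leq\lambda$.
\end{proposition}

\begin{proof}
Let $L=T^*(Y^*)$. If $X\cong K^\N$, then every $E_k$ is finite-dimensional, and so $L^{(1)}=L$.

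Suppose that $\ell(T)=\lambda$ is a limit ordinal. By Proposition \ref{Proposition:dictionary}, $F=L^{(\lambda)}$ is closed. For each $k$, the space $F\cap E_k$ is complete for $\|\cdot\|_k$, and it is the union of the countably many subspaces $L^{(\beta)}\cap E_k$, $\beta<\lambda$. By the Baire theorem, one of these is norm dense. Passing to the next derived set, we obtain
\begin{equation}\label{eq:Baire}
F\cap E_k\subseteq L^{(\beta)}\quad\text{for some }\beta<\lambda\text{ depending on }k.
\end{equation}
As $\ord(L)=\lambda$, it follows that $F$ is contained in no $E_k$. If $T$ is bounded, then $F\subseteq E_m^{(\lambda)}$ for some $m$, and hence $\theta(X)\leq\lambda$.

If $X$ were exceptional, we could choose the seminorms so that $E_1$ is closed and has finite codimension in every $E_k$, $k\geq1$. Take $\beta$ as in \eqref{eq:Baire} for $k=1$. Each $L^{(\beta)}\cap E_k$ is then the sum of the closed subspace $F\cap E_1$ and a finite-dimensional subspace, so it is closed. Hence $L^{(\beta+1)}=L^{(\beta)}$, a contradiction.
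\end{proof}

\section{Bushes of functionals}\label{Section:bushes}

In this section $X$ is an infinite-dimensional Fr\'echet space. We construct subspaces of $X^*$ of prescribed order.

\subsection{Scales}

\begin{definition}
A \emph{scale} on $X$ consists of a defining sequence of seminorms $(p_k)$ as above, a subspace $E_1\subseteq V\subseteq X^*$, a set $I$ equal to $\{0\}$ or $\omega$, and countable ordinals $(\gamma_k)_{k\in I}$ with $\gamma_0=0$, such that for every $k\in I$:
\begin{itemize}
\item[(a)] $V^{(\beta)}\subseteq E_k$ for all $\beta<\gamma_k$;
\item[(b)] $V^{(\gamma_k)}\cap E_{k+1}$ has infinite-dimensional image in $E_{k+1}/E_k$.
\end{itemize}
\end{definition}

These conditions imply that $E_1$ is infinite-dimensional and that $(\gamma_k)$ is nondecreasing. The following lemma is the source of condition (b). It relies on the fact that a series in $K$ converges as soon as its terms tend to zero.

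\begin{lemma}\label{Lemma:exit}
Let $L\subseteq E_k$ be a subspace with $L^{(1)}\not\subseteq E_k$. Then, for some $m>k$, the space $L^{(1)}\cap E_m$ has infinite-dimensional image in $E_m/E_k$.
\end{lemma}

\begin{proof}
Write an element of $L^{(1)}\setminus E_k$ as a pointwise sum $\sum_ih_i$ with $h_i\in L$. Then $h_i\to0$, and $(h_i)$ is bounded in some $E_m$ but unbounded in $E_k$. After passing to a subsequence, there are vectors $x_l$, $l\in\N$, with
\[
h_l(x_l)=1,\qquad p_k(x_l)\leq1/l,\qquad |h_i(x_l)|\leq1/l\quad(i\neq l).
\]
Indeed, choose the $l$-th functional so far out that it is small on the earlier vectors, and with $\|h_l\|_k$ very large. Then $p_k(x_l)$ can be taken so small that the earlier functionals, which belong to $E_k$, are small on $x_l$.

For $c\in\ell^\infty$, the series $f_c=\sum_lc_lh_l$ converges pointwise to an element of $L^{(1)}\cap E_m$, and $f_c(x_l)-c_l\to0$. Thus $f_c\in E_k$ implies $c\in c_0$. Since $\ell^\infty/c_0$ is infinite-dimensional, the conclusion follows.
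\end{proof}

\begin{lemma}\label{Lemma:scales}
\leavevmode
\begin{enumerate}
\item If $X\not\cong K^\N$, then $X$ has a scale with $I=\{0\}$ and $V=E_1$.
\item If $X$ is not exceptional, then $X$ has a scale with $I=\omega$, $V=X^*$, and all $\gamma_k=0$.
\item If $\theta(X)<\omega_1$, then $X$ has a scale with $I=\omega$ and $V=E_1$ such that $\gamma_k<\lambda$ for every $k$ and every limit ordinal $\lambda\geq\theta(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from Lemma \ref{Lemma:exceptional} by passing to a subsequence of the seminorms. For (3), choose $p_1$ such that $E_1^{(\theta(X))}$ is contained in no $X_q^*$, and let $V=E_1$. This space is infinite-dimensional, as it is not closed. Given $p_k$ with $k\geq1$, let $\gamma_k$ be least with $V^{(\gamma_k)}\not\subseteq E_k$. It is a successor ordinal, and $\gamma_k\leq\theta(X)$. By Lemma \ref{Lemma:exit} applied to $V^{(\gamma_k-1)}$, condition (b) holds for every sufficiently large choice of $p_{k+1}$.
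\end{proof}

\subsection{Finite-dimensional approximation}

\begin{lemma}\label{Lemma:finite}
Let $H\subseteq X^*$ be a finite-dimensional subspace, $H_\perp\subseteq X$ the common kernel of its elements, and $p$ a continuous seminorm on $X$.
\begin{enumerate}
\item For every finite $A\subseteq X$ and $\varepsilon>0$, there is a finite-dimensional subspace $D\subseteq X$ with the following property. If $f\in H$ and $|f|\leq p$ on $D$, then there is $f'\in H$ with $|f'|\leq2p$ on $X$ and $|f-f'|\leq\varepsilon$ on $A$.
\item Suppose that $p\geq p_1$ and that $E_1$ is infinite-dimensional. For every finite-dimensional subspace $D\subseteq X$, there are $x\in H_\perp$ and $w\in E_1$ with
\[
p(x)\leq1,\qquad w(x)=1,\qquad w|_D=0,\qquad |w|\leq4|\pi|^{-1}p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_p=H\cap X_p^*$, and let $Z$ be the common kernel of its elements. A $p$-continuous functional that vanishes on $H_\perp$ belongs to $H_p$. Hence $H_\perp$ is $p$-dense in $Z$ by (F3). The seminorm $p$ induces a norm on the finite-dimensional space $X/Z$. Lifting almost isometrically the vectors of a basis as in (F1), we obtain a projection $\Pi$ of $X$ with kernel $Z$ such that $p\circ\Pi\leq2p$. Its range $G$ is finite-dimensional, and $p$ is a norm on $G$.

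(1) Let $f_1,\dots,f_r$ be a basis of $H$ modulo $H_p$. Choose $\eta>0$ such that $\eta|f_a|\leq p$ on $G$ and $\eta|f_a|\leq\varepsilon$ on $A$, for all $a$. There are $z_1,\dots,z_r\in Z$ biorthogonal to $f_1,\dots,f_r$. Subtracting elements of $H_\perp$, we can assume that $p(z_a)\leq\eta$. Put $D=G+\spn\{z_1,\dots,z_r\}$.

Suppose that $f=f'+\sum_ac_af_a$, with $f'\in H_p$, satisfies $|f|\leq p$ on $D$. Then $|c_a|=|f(z_a)|\leq\eta$. So $|f-f'|\leq\varepsilon$ on $A$, and $|f'|\leq p$ on $G$. As $f'=f'\circ\Pi$, we have $|f'|\leq2p$.

(2) Take a nonzero $w\in E_1$ that vanishes on $D+G$, and let $c>0$ be least with $|w|\leq cp$. Choose $y$ with $|w(y)|>cp(y)/2$. Then $x=y-\Pi y\in Z$ satisfies $|w(x)|>cp(x)/4$. By density, some $x\in H_\perp$ satisfies the same inequality. Rescale $x$ so that $|\pi|<p(x)\leq1$, and then rescale $w$ so that $w(x)=1$.
\end{proof}

\subsection{Labelled bushlands}

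As in \cite{L2}, a \emph{bushland} is a countable well-founded forest in which every node other than a leaf has infinitely many children. Ours consist of nonempty finite sequences in $\omega$. The roots are the sequences $(n)$ for $n\in I$, and the children of a node $s$ that is not a leaf are all the $s\ch i$ for $i\in\omega$. We write $n(s)$ for the first term of $s$, and $u\leq s$ when $u$ extends or equals $s$. A \emph{labelling} assigns to each node $s$ a countable ordinal $\rho(s)$, zero or successor, so that:
\begin{itemize}
\item $\rho(s)=0$ if and only if $s$ is a leaf;
\item if $\rho(s)=\beta+1$ and $\beta$ is not a limit, then $\rho(s\ch i)=\beta$ for all $i$;
\item if $\rho(s)=\beta+1$ and $\beta$ is a limit, then $\rho(s\ch i)<\beta$ for all $i$, and $\lim_i\rho(s\ch i)=\beta$.
\end{itemize}
Given a scale, we define the \emph{level} of a node $s$ to be
\[
\nu(s):=\max\{k\leq n(s):\gamma_k\leq\rho(s)\}.
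\]

\begin{theorem}\label{Theorem:bush}
Fix a scale on $X$ and countable successor ordinals $(\rho_n)_{n\in I}$. There exist a labelled bushland $B$ in which $(n)$ has label $\rho_n$, linearly independent functionals $(g_s)_{s\in B}$ in $X^*$, vectors $(x_s)_{s\in B}$ in $X$, and an injection $j:B\to\N$ such that, setting $H=\spn\{g_s:s\in B\}$:
\begin{enumerate}
\item $g_s\in V$ if $s$ is a leaf, and $g_s=\lim_ig_{s\ch i}$ otherwise;
\item $g_u(x_s)=1$ if $u\leq s$, and $g_u(x_s)=0$ otherwise;
\item $p_{j(s)}(x_{s\ch i})\leq1/j(s)$ whenever $s\ch i\in B$;
\item $H\cap E_k=\spn\{g_s:\nu(s)<k\}$ for every $k\geq1$;
\item $\overline H\cap E_k\subseteq(H\cap E_k)^{(1)}$ for every $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $n\in I$ and $\beta<\omega_1$, put
\[
W_{n,\beta}:=V^{(\min\{\beta,\gamma_n\})}\cap E_{n+1}.
\]
These spaces contain $E_1$, increase with $\beta$, and at a limit $\beta$ are the union of the preceding ones. By (a), $W_{n,\beta}=V^{(\beta)}$ for $\beta<\gamma_n$. Hence $W_{n,\beta+1}\subseteq W_{n,\beta}^{(1)}$ for all $\beta$. For a node $s$ of level $\nu$ we have
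\begin{equation}\label{eq:level}
V^{(\gamma_\nu)}\cap E_{\nu+1}\subseteq W_{n(s),\rho(s)}\subseteq E_{\nu+1}.
\end{equation}
The second inclusion is clear if $\nu=n(s)$. Otherwise $\rho(s)<\gamma_{\nu+1}$, and it follows from (a).

Fix a dense sequence $(d_j)_{j\in\N}$ in $X$, and for each countable limit ordinal $\beta$ an increasing cofinal sequence $(\beta[i])_{i\in\omega}$. Enumerate the nonempty finite sequences with first term in $I$ so that parents precede their children, and let $j(s)\in\N$ be the position of $s$. We proceed by recursion along this enumeration, ensuring that $g_s\in W_{n(s),\rho(s)}$. We also define finite-dimensional subspaces $0=D_0\subseteq D_1\subseteq\cdots$ of $X$, and we let $H_j$ be the span of the functionals defined in the first $j$ stages. Whenever $g_t$ has been defined and $\rho(t)=\beta+1$, we fix a sequence in $W_{n(t),\beta}$ converging to $g_t$. The $\OK$-module $A_t$ that it generates is equicontinuous.

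At stage $j$, let $s$ be the sequence with $j(s)=j$, and let $n=n(s)$. We put $s$ in $B$ if it is a root, or if its parent is in $B$ and has positive label. In that case we perform the following three steps.

\emph{Step 1.} If $s$ is a root, set $\rho(s)=\rho_n$, $f=0$, and $p=p_1$. Otherwise write $s=t\ch i$ and $\rho(t)=\beta+1$, and set $p=j(t)p_{j(t)}$. By (F4), there is $f\in A_t$ that agrees with $g_t$ on $D_{j-1}$. If $\beta$ is not a limit, let $\rho(s)=\beta$. If it is, choose a successor ordinal $\rho(s)$ with $\beta[i]\leq\rho(s)<\beta$ and $f\in W_{n,\rho(s)}$.

\emph{Step 2.} By Lemma \ref{Lemma:finite}(2), choose a vector $x_s$ annihilated by $H_{j-1}+Kf$, and $w\in E_1$, with
\[
p(x_s)\leq1,\qquad w(x_s)=1,\qquad w|_{D_{j-1}}=0,\qquad|w|\leq4|\pi|^{-1}p.
\]

\emph{Step 3.} By \eqref{eq:level} and (b), the elements of $W_{n,\rho(s)}$ that vanish on $D_{j-1}+Kx_s$ form a space of infinite dimension modulo $E_{\nu(s)}$. Choose such an element $v$ outside $E_{\nu(s)}+H_{j-1}+K(f+w)$, scaled so that $|v|\leq p_{n+1}$. Define $g_s:=f+w+v\in W_{n,\rho(s)}$. Then
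\begin{equation}\label{eq:generic}
g_s\in E_{\nu(s)+1}\setminus(E_{\nu(s)}+H_{j(s)-1}).
\end{equation}

Whether or not $s$ was put in $B$, we end stage $j$ by choosing $D_j$. It contains $D_{j-1}$, $d_j$, and $x_s$ if this is defined. It also contains, for each $k\leq j$, the subspace given by Lemma \ref{Lemma:finite}(1) for $H_j$, $p_k$, $A=\{d_1,\dots,d_j\}$, and $\varepsilon=1/j$.

This completes the construction. Linear independence follows from \eqref{eq:generic}, and (3) holds by Step 2.

(1) For a leaf $s$ we have $g_s\in W_{n(s),0}\subseteq V$. If $t$ is not a leaf, then the sequence $(g_{t\ch i})_i$ is equicontinuous, because the bounds on $f$, $w$, and $v$ depend only on $t$. It eventually agrees with $g_t$ at each $d_j$, so it converges to $g_t$.

(2) Put $h_s=g_s$ if $s$ is a root, and $h_s=g_s-g_t$ if $s$ is a child of $t$. Then $h_s\in H_{j(s)}$, $h_s$ vanishes on $D_{j(s)-1}$, and $h_s(x_s)=1$. Since $x_s\in D_{j(s)}$ is annihilated by $H_{j(s)-1}$, the system $(h_s,x_s)$ is biorthogonal. Now use $g_u=\sum_{s\geq u}h_s$.

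(4) One inclusion is contained in \eqref{eq:generic}. For the other, consider a nonzero linear combination of the $g_s$ that belongs to $E_k$. Let $\nu$ be the largest level of a node with nonzero coefficient, and let $s$ be the last such node of level $\nu$ in the enumeration. Every other term belongs to $E_\nu$ or to $H_{j(s)-1}$. If $\nu\geq k$, then $g_s\in E_\nu+H_{j(s)-1}$, contradicting \eqref{eq:generic}.

(5) Let $f\in\overline H\cap E_k$, scaled so that $|f|\leq p_k$, and let $j\geq k$. Since $D_j$ is finite-dimensional, $f$ agrees on $D_j$ with an element of $H$. Since $h_s$ vanishes on $D_j$ when $j(s)>j$, this element can be taken in $H_j$. By the choice of $D_j$, there is $f_j\in H_j$ with $|f_j|\leq2p_k$ and $|f_j(d_l)-f(d_l)|\leq1/j$ for $l\leq j$. Hence $f_j\to f$.
\end{proof}

\subsection{Computing the order}

We keep the notation of Theorem \ref{Theorem:bush}. Given countable ordinals $(\delta_n)_{n\in I}$, define
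\begin{equation}\label{eq:M}
M:=\spn\{g_s:\rho(s)\leq\delta_{n(s)}\}.
\end{equation}
When all $\delta_n$ are zero, $M$ is spanned by the functionals at the leaves, and so $M\subseteq V$.

\begin{lemma}\label{Lemma:rank}
Let $s\in B$ and $\alpha<\omega_1$. If $\rho(s)\leq\delta_{n(s)}+\alpha$, then $g_s\in M^{(\alpha)}$. Otherwise $g_s\notin M^{(\alpha)}$, and every $f\in M^{(\alpha)}$ satisfies
\begin{equation}\label{eq:sum}
f(x_s)=\sum\nolimits_if(x_{s\ch i}),
\end{equation}
the series being convergent.
\end{lemma}

\begin{proof}
Write $\delta=\delta_{n(s)}$. The first assertion follows from Theorem \ref{Theorem:bush}(1) by induction on $\alpha$. At a limit stage one uses that $\rho(s)\neq\delta+\alpha$, since labels are not limits.

We prove \eqref{eq:sum} by induction on $\alpha$, for all $s$ simultaneously. By Theorem \ref{Theorem:bush}(2), it holds for $f=g_u$ whenever $u\neq s$. This settles $\alpha=0$, and the limit step is immediate. Suppose that $\rho(s)>\delta+\alpha+1$, and let $f=\lim_mf_m$ with $f_m\in M^{(\alpha)}$. Choose $c$ and $k$ with $|f_m|\leq cp_k$ for all $m$. All but finitely many children $t$ of $s$ satisfy $\rho(t)>\delta+\alpha$ and $j(t)\geq k$. For these, the inductive hypothesis at $t$ and Theorem \ref{Theorem:bush}(3) give
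\[
|f_m(x_t)|\leq\sup\nolimits_l|f_m(x_{t\ch l})|\leq c/j(t).
\]
Thus the series $\sum_if_m(x_{s\ch i})$, whose sum is $f_m(x_s)$, converges uniformly in $m$. Letting $m\to\infty$ yields \eqref{eq:sum} for $f$.

Finally, $g_s$ does not satisfy \eqref{eq:sum}, by Theorem \ref{Theorem:bush}(2).
\end{proof}

\begin{proposition}\label{Proposition:order}
\leavevmode
\begin{enumerate}
\item If $I=\{0\}$, $\delta_0=0$, and $\rho_0=\alpha+1$, then $\ord(M)=\alpha+1$.
\item Let $I=\omega$, and let $(\lambda_n)$ be a strictly increasing sequence of successor ordinals with supremum $\lambda<\omega_1$. Suppose that $\rho_n=\delta_n+\lambda_n$, and that either
\begin{itemize}
\item[(i)] $\delta_n=0$ and $\gamma_n<\lambda$ for all $n$, or
\item[(ii)] $\delta_n=\gamma_n$ for all $n$.
\end{itemize}
Then $\ord(M)=\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The lower bounds follow from Lemma \ref{Lemma:rank} applied to the roots. All derived sets of $M$ lie in $\overline H$, so it remains to show that $\overline H$ is reached at the stated stage.

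(1) Let $r$ be the root, and let $H'$ be the span of the $g_s$ with $s\neq r$. Then $H'\subseteq M^{(\alpha)}$ by Lemma \ref{Lemma:rank}. Let $f\in\overline H$. By Theorem \ref{Theorem:bush}(5), $f=\lim_if_i$ where $f_i=f_i'+c_ig_r$ with $f_i'\in H'$. If $(c_i)$ is bounded, then the functionals $f_i'+c_ig_{r\ch i}\in H'$ converge to $f$. Otherwise, pass to a subsequence with $c_i/c_{i+1}\to0$. Then the functionals $f_i-(c_i/c_{i+1})f_{i+1}\in H'$ converge to $f$. In both cases $f\in M^{(\alpha+1)}$.

(2) Fix $k\geq1$, and let $\nu(s)<k$. If $n(s)<k$, then $g_s\in M^{(\lambda_k)}$. If $n(s)\geq k$, then $\rho(s)<\gamma_k\leq\gamma_{n(s)}$, so that $g_s\in M^{(\gamma_k)}$ in case (i) and $g_s\in M$ in case (ii). By Theorem \ref{Theorem:bush}(4), $H\cap E_k\subseteq M^{(\beta)}$ for some $\beta<\lambda$. By Theorem \ref{Theorem:bush}(5), $\overline H\cap E_k\subseteq M^{(\beta+1)}$. As $k$ was arbitrary, $\overline H=M^{(\lambda)}$.
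\end{proof}

\section{Realization}\label{Section:realization}

In this section $X$ and $Y$ are infinite-dimensional Fr\'echet spaces, and $q_1\leq q_2\leq\cdots$ are seminorms defining the topology of $Y$.

\subsection{Bounded operators}

The operator used in the next proof is the classical one; compare \cite[Lemma 3.3]{O1}.

\begin{proposition}\label{Proposition:bounded}
Let $\eta<\omega_1$. Suppose that $\eta$ is a successor and $X\not\cong K^\N$, or that $\eta$ is a limit and $\eta\geq\theta(X)$. Then there is a bounded operator $T:X\to Y$ with dense range and $\ell(T)=\eta$.
\end{proposition}

\begin{proof}
Take the scale of Lemma \ref{Lemma:scales}(1) or (3), respectively. By Proposition \ref{Proposition:order}(1) or (2)(i), there is a bushland whose leaves $t_1,t_2,\dots$ give a space $M=\spn\{g_{t_j}:j\in\N\}\subseteq E_1$ of order $\eta$.

There is a biorthogonal system $(y_j,\phi_j)$ in $Y\times Y^*$ such that the $y_j$ span a dense subspace. Indeed, start from a linearly independent sequence $(z_j)$ with dense span. Put $y_j=z_j-\sum_{l<j}\phi_l(z_j)y_l$, and choose $\phi_j$ with $\phi_j(y_j)=1$ that vanishes at $y_1,\dots,y_{j-1}$. Now choose nonzero $c_j\in K$ with $|c_j|\,\|g_{t_j}\|_1\,q_j(y_j)\leq1/j$, and define
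\[
Tx:=\sum\nolimits_jc_jg_{t_j}(x)y_j.
\]
This is a bounded operator. Its range is dense, since $Tx_{t_j}=c_jy_j$. The space $L=T^*(Y^*)$ contains $M$, and is contained in the $\|\cdot\|_1$-closure of $M$. Hence $L^{(\alpha)}=M^{(\alpha)}$ for all $\alpha\geq1$.

It remains to exclude $\ord(L)=0$. Let $r$ be a root. Since $p_1(x_{r\ch i})\leq1$ for all $i$, the identity \eqref{eq:sum} at $r$ passes from $M$ to its $\|\cdot\|_1$-closure. So $g_r\notin L$, although $g_r\in L^{(\eta)}$. We conclude that $\ell(T)=\ord(L)=\eta$.
\end{proof}

\subsection{Targets without a continuous norm}

\begin{proposition}\label{Proposition:no-norm}
If $X$ is not exceptional and $Y$ has no continuous norm, then $\sph(X,Y)$ contains every countable limit ordinal $\lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{Lemma:scales}(2) and Proposition \ref{Proposition:order}(2), there is a subspace $M=\spn\{f_j:j\in\N\}$ of $X^*$ of order $\lambda$. Passing to a subsequence of $(q_j)$, we find $y_j\in Y$ with $q_j(y_j)=0\neq q_{j+1}(y_j)$. Then $Tx=\sum_jf_j(x)y_j$ defines an operator. Every $\phi\in Y^*$ vanishes at all but finitely many $y_j$, so $T^*(Y^*)\subseteq M$. If $\phi$ is $q_{j+1}$-continuous and $\phi(y_j)=1$, then $T^*\phi\in f_j+\spn\{f_l:l<j\}$. Hence $T^*(Y^*)=M$.
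\end{proof}

\subsection{Unbounded operators}

We come to the limit ordinals below $\theta(X)$ when $Y$ has a continuous norm. By Proposition \ref{Proposition:restrictions}, only unbounded operators can realize them. We will obtain such an operator as a series of bounded ones. Each term is small with respect to a given pair of seminorms, and yet has a prescribed composition with a functional. The next lemma supplies these terms.

\begin{lemma}\label{Lemma:lifting}
Let $P$ and $Z$ be Banach spaces with continuous seminorms $p$ and $r$, respectively, and let $\beta<\omega_1$. Suppose that
\[
g\in(P^*_p)^{(\beta)}\qquad\text{and}\qquad\psi\in Z^*\setminus(Z_r^*)^{(\beta+1)}.
\]
Then for every $\varepsilon>0$ there is an operator $J:P\to Z$ with $\psi\circ J=g$ and $r\circ J\leq\varepsilon p$.
\end{lemma}

\begin{proof}
Let $\tau$ be the topology on $Z$ defined by $r$. We first show that there is $C\geq1$ such that
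\begin{equation}\label{eq:witness}
\text{every $\tau_\beta$-open lattice $O$ contains some $z$ with $\psi(z)=1$ and $\|z\|\leq C$.}
\end{equation}
By Lemma \ref{Lemma:duality}, $\psi$ is unbounded on the $\tau_\beta$-closure of the unit ball. Pick $y$ in that closure with $|\psi(y)|>\max\{1,\|\psi\|\}$. Given $O$, write $y=u+v$ with $\|u\|\leq1$ and $v\in O$. Then $|\psi(v)|>1$, and $z=v/\psi(v)$ is as required, with $C=\max\{1,\|y\|\}$.

\begin{claim*}
Let $\alpha\leq\beta$, $h\in(P_p^*)^{(\alpha)}$, and $\varepsilon>0$. There is a $\tau_\alpha$-open lattice $O$ such that, for every $z\in O$, there is an operator $A:P\to\Ker\psi$ with
\[
\|Ax\|\leq\varepsilon\|x\|\qquad\text{and}\qquad r(h(x)z-Ax)\leq\varepsilon p(x)\qquad(x\in P).
\]
\end{claim*}

We argue by induction on $\alpha$. For $\alpha=0$, take $A=0$ and a small $r$-ball $O$. The limit step is immediate. Suppose that $\alpha+1\leq\beta$ and $h\in(P^*_p)^{(\alpha+1)}$. Write $h$ as a pointwise sum $\sum_{i\geq1}h_i$ with $h_i\in(P_p^*)^{(\alpha)}$. Then $h_i\to0$, and $\|h_i\|\leq c$ for some $c>0$. Let $O_i$ be the lattice given by the inductive hypothesis for $h_i$ and $\varepsilon/i$. Choose $\eta>0$ with
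\[
\eta\|\psi\|\leq1\qquad\text{and}\qquad\eta\max\{1,C\|\psi\|\}\leq\varepsilon/c,
\]
and let $O$ be the $\tau_\alpha$-closure of $\{u\in Z:\|u\|\leq\eta\}$. This is a $\tau_{\alpha+1}$-open lattice.

Let $z\in O$. For each $i$, choose $u_i'$ with $\|u_i'\|\leq\eta$ and $z-u_i'\in O_i$, and choose $z_i\in O_i$ as in \eqref{eq:witness}. Then $u_i=u_i'-\psi(u_i')z_i$ satisfies $\psi(u_i)=0$, $\|u_i\|\leq\varepsilon/c$, and $z-u_i\in O_i$. Let $A_i$ be the operator given by the inductive hypothesis for $h_i$, $\varepsilon/i$, and $z-u_i$. Define
\[
Ax:=\sum\nolimits_i\big(h_i(x)u_i+A_ix\big).
\]
The terms lie in $\Ker\psi$, have norm at most $\varepsilon\|x\|$, and tend to zero. So $A$ is an operator $P\to\Ker\psi$ with $\|Ax\|\leq\varepsilon\|x\|$. Moreover,
\[
h(x)z-Ax=\sum\nolimits_i\big(h_i(x)(z-u_i)-A_ix\big),
\]
and $r$ is at most $\varepsilon p(x)$ on each term. This proves the claim.

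Apply the claim with $\alpha=\beta$ and $h=g$. By \eqref{eq:witness}, we can take $z\in O$ with $\psi(z)=1$. Then $Jx=g(x)z-Ax$ is as required.
\end{proof}

A single unbounded operator provides functionals $\psi$ to which this lemma applies.

\begin{lemma}\label{Lemma:supply}
Suppose that $\theta(X)>1$ and that there is an unbounded operator $Q:X\to Y$. For every continuous seminorm $q$ on $Y$ and every $\beta<\theta(X)$, there are an operator $R:c_0\to Y$ and $\phi\in Y^*$ such that $\phi\circ R\notin((c_0)^*_{q\circ R})^{(\beta)}$.
\end{lemma}

\begin{proof}
Choose $k$ such that $q\circ Q$ is $p_k$-continuous, and then $m$ with $E_k^{(\beta)}\subseteq E_m$. Take $m'$ and $A$ as in Lemma \ref{Lemma:bounded-set}. Choose a bounded sequence $(b_j)$ in $X$ that has dense linear span and includes a dense subset of $A$. Define $S:c_0\to X$ by $Sa=\sum_ja_jb_j$. Then $S^*$ is injective, and $\|f\|_{m'}\leq|\pi|^{-1}\|S^*f\|$ for $f\in E_m$.

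We show by induction that $(S^*E_k)^{(\alpha)}\subseteq S^*(E_k^{(\alpha)})$ for $\alpha\leq\beta$. Only the successor step needs an argument. Suppose that $f_i\in E_k^{(\alpha)}\subseteq E_m$ and that $(S^*f_i)$ converges. Then $(S^*f_i)$ is norm bounded, so $(f_i)$ is equicontinuous. It converges on a dense subspace of $X$, hence everywhere, to some $f\in E_k^{(\alpha+1)}$. Thus $\lim_iS^*f_i=S^*f$.

Put $R=Q\circ S$. By (F2), $(c_0)^*_{q\circ R}\subseteq S^*E_k$, so its $\beta$-th derived set lies in $S^*E_m$. As $Q$ is unbounded, there is $\phi\in Y^*$ with $Q^*\phi\notin E_m$. As $S^*$ is injective, $\phi\circ R=S^*Q^*\phi\notin S^*E_m$.
\end{proof}

\begin{proposition}\label{Proposition:unbounded}
If $Y$ has a continuous norm and there is an unbounded operator $Q:X\to Y$, then $\sph(X,Y)$ contains every countable limit ordinal $\lambda$.
\end{proposition}

\begin{proof}
Write $\theta=\theta(X)$. By Proposition \ref{Proposition:bounded}, we can assume that $\theta>1$. We can also assume that $q_1$ is a norm. Proposition \ref{Proposition:dictionary}(1), applied to the inclusion of $Y$ in its $q_1$-completion, gives $\alpha<\omega_1$ with $(Y_{q_1}^*)^{(\alpha)}=Y^*$. If $Q^*(Y^*_{q_1})\subseteq E_k$, then $Q^*(Y^*)\subseteq E_k^{(\alpha)}$. Since $Q$ is unbounded, $\theta\leq\alpha$. By Proposition \ref{Proposition:index}(1), $\theta$ is a countable limit ordinal.

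Take the scale of Lemma \ref{Lemma:scales}(3), so that $V=E_1$ and $\gamma_k<\theta$ for all $k$. Let $M$ be the space of order $\lambda$ given by Proposition \ref{Proposition:order}(2)(ii). For $m\geq1$ define the seminorm
\[
\bar p_m(x):=\sup\{|f(x)|:f\in M,\ |f|\leq p_m\}\leq p_m(x).
\]
These seminorms increase with $m$, and
\begin{equation}\label{eq:pbar}
|f|\leq|\pi|^{-1}\|f\|_m\,\bar p_m\qquad(f\in M\cap E_m).
\end{equation}
Let $P_m$ be the Hausdorff completion of $(X,\bar p_m)$. We identify its dual with $X^*_{\bar p_m}$, and regard $\bar p_1$ as a continuous seminorm on it. Let $m'$ be as in Lemma \ref{Lemma:bounded-set}.

\begin{claim*}
Every $\bar p_m$-continuous functional $g$ belongs to $M^{(1)}$. It also belongs to $((P_{m'})^*_{\bar p_1})^{(\gamma_m+1)}$, where the derived sets are computed in the dual of $P_{m'}$.
\end{claim*}

Let $\tau$ be the weak topology on $X$ defined by $M$, whose dual is $M$. Then $\bar p_m\leq1$ on the $\tau$-closure of $\{p_m\leq1\}$. By Lemma \ref{Lemma:duality}(1), $g$ is the limit of a sequence in $M\cap E_m$. This gives the first assertion.

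By Lemma \ref{Lemma:bounded-set} and \eqref{eq:pbar}, every convergent sequence in $M\cap E_m$ is $\bar p_{m'}$-equicontinuous, and so converges pointwise on $P_{m'}$. By Theorem \ref{Theorem:bush}(4), \eqref{eq:M}, and linear independence, $M\cap E_m$ is spanned by the $g_s$ with $\rho(s)\leq\gamma_{n(s)}$ and $\nu(s)<m$. This set of nodes is closed under taking children. Its labels are at most $\gamma_m$, since each of its nodes has $n(s)<m$ or $\rho(s)<\gamma_m$. The functionals at its leaves lie in $M\cap E_1$, so they are $\bar p_1$-continuous. By induction on the label, $g_s\in((P_{m'})^*_{\bar p_1})^{(\rho(s))}$ for each node $s$ in this set. The claim follows.

\smallskip
Let $(f_j)_{j\in\N}$ list a countable spanning subset of $M$, with each element repeated infinitely often. Put $T_0=0$. We construct functionals $\phi_j\in Y^*$ and operators $T_j:X\to Y$, each continuous with respect to some $\bar p_m$, such that
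\begin{equation}\label{eq:recursion}
\phi_j\circ T_j=f_j\qquad\text{and}\qquad\tilde q_j\circ(T_j-T_{j-1})\leq2^{-j}p_1,
\end{equation}
where $\tilde q_j=\max\{q_j,|\phi_1|,\dots,|\phi_{j-1}|\}$.

At step $j$, choose $m$ such that $T_{j-1}$ and $f_j$ are $\bar p_m$-continuous. Lemma \ref{Lemma:supply}, applied to $\tilde q_j$ and $\gamma_m+2<\theta$, gives an operator $R:c_0\to Y$ and a functional $\phi_j$. The functional $g=f_j-\phi_j\circ T_{j-1}$ is $\bar p_m$-continuous. By the claim, Lemma \ref{Lemma:lifting} applies with
\[
P=P_{m'},\quad p=\bar p_1,\quad Z=c_0,\quad r=\tilde q_j\circ R,\quad\psi=\phi_j\circ R,\quad\beta=\gamma_m+1,\quad\varepsilon=2^{-j}.
\]
Let $J$ be the resulting operator, composed with the canonical map $X\to P_{m'}$. Then $T_j=T_{j-1}+R\circ J$ is $\bar p_{m'}$-continuous and satisfies \eqref{eq:recursion}.

By \eqref{eq:recursion}, $(T_j)$ converges pointwise to an operator $T$, and $|\phi_j\circ T-f_j|\leq2^{-j}p_1$. Let $L=T^*(Y^*)$. Since each $f_j$ is repeated infinitely often, $M\subseteq L^{(1)}$. On the other hand, for $\phi\in Y^*$ we have $\phi\circ T=\lim_j\phi\circ T_j$, and $\phi\circ T_j\in M^{(1)}$ by the claim. Thus $L\subseteq M^{(2)}$. These two inclusions show that $L^{(\omega)}=M^{(\omega)}$, and that $L$ has infinite order because $M$ does. Hence $\ell(T)=\ord(L)=\ord(M)=\lambda$.
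\end{proof}

\subsection{Spaces of prescribed index}

By Proposition \ref{Proposition:index}, $\theta(c_0)=\omega_1$, and the Montel space of entire power series over $K$ has index $1$. The remaining values are attained by a transfinite version of the classical construction of prequojections from derived sets; see \cite{BDH,M}.

\begin{proposition}\label{Proposition:values}
For every $1\leq\xi<\omega_1$ there is a Fr\'echet space of index $\omega^\xi$.
\end{proposition}

\begin{proof}
Put $\theta=\omega^\xi$. By Proposition \ref{Proposition:bounded}, there is $T:c_0\to c_0$ such that $L=T^*(c_0^*)$ has order $\theta+1$. Let $\tau$ be the topology of the seminorm $x\mapsto\|Tx\|$, and let $Z$ be the Hausdorff completion of $(c_0,\tau_\theta)$. For $\alpha<\theta$, the topology $\tau_{\alpha+1}$ is defined by a single seminorm $r_\alpha$, namely the gauge of the $\tau_\alpha$-closure of the unit ball. These seminorms define the topology of $Z$. By Lemma \ref{Lemma:duality}, we can identify $Z^*$ with $L^{(\theta)}$ and $Z^*_{r_\alpha}$ with $L^{(\alpha+1)}$.

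A sequence in $L^{(\alpha)}$, $\alpha<\theta$, that converges pointwise on $c_0$ is $r_\alpha$-equicontinuous, so it converges pointwise on $Z$. The converse is clear. Hence, for $\beta\leq\theta$, the $\beta$-th derived set of $Z^*_{r_\alpha}$ in $Z^*$ is $L^{(\alpha+1+\beta)}$. The spaces $L^{(\gamma)}$ for $\gamma\leq\theta$ are strictly increasing, and $\alpha+1+\beta<\theta$ if and only if $\beta<\theta$. Therefore $\theta(Z)=\theta$.
\end{proof}

We can now assemble the proofs of the main results.

\begin{proof}[Proof of Theorems \ref{Theorem:main} and \ref{Theorem:spectra}]
By Proposition \ref{Proposition:dictionary}(2), it suffices to determine the values of $\ell(T)$. The zero operator gives the value $0$. If $X\cong K^\N$, this is the only value by Proposition \ref{Proposition:restrictions}. Otherwise, every countable successor ordinal is attained by a bounded operator with dense range, by Proposition \ref{Proposition:bounded}.

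Let $\lambda$ be a countable limit ordinal. The conditions in Theorem \ref{Theorem:main}(2) are necessary by Proposition \ref{Proposition:restrictions}. Conversely, suppose that $X$ is not exceptional. If $\theta(X)\leq\lambda$, then $\lambda$ is attained by Proposition \ref{Proposition:bounded}. If there is an unbounded operator $X\to Y$, then $\lambda$ is attained by Proposition \ref{Proposition:unbounded} when $Y$ has a continuous norm, and by Proposition \ref{Proposition:no-norm} when it does not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Corollary:main}]
(1) If $X$ is not exceptional, then it is not a Banach space, so its identity is unbounded. Now apply Theorem \ref{Theorem:main}.

(2) Combine Propositions \ref{Proposition:index}(3) and \ref{Proposition:bounded}.

(3) The first assertion follows from Theorem \ref{Theorem:spectra} and Proposition \ref{Proposition:index}(1), since $S_1=S_\omega=\omega_1$. For $\xi=\omega_1$, take $X=c_0$. For $1\leq\xi<\omega_1$, take the space $X$ of Proposition \ref{Proposition:values}, which is not exceptional by Proposition \ref{Proposition:index}(2). Every operator $X\to c_0$ is bounded, so $\sph(X,c_0)=S_{\omega^\xi}$.
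\end{proof}

\end{document}
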